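\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Orthotropic diffusion in the Heisenberg group]{A short proof of the gradient estimates for orthotropic diffusion in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
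We give a short proof of Circelli's theorem: for $2\le p\le 4$, weak solutions of the parabolic orthotropic $p$-Laplace equation in $\Hn$ have locally bounded horizontal gradient, and their vertical and time derivatives are locally integrable to every power. The equation is differentiated only along vector fields that commute with it.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper contains a new proof of the main result of Circelli \cite{C}. Let $\Omega$ be a bounded open subset of the Heisenberg group $\Hn$ and let $T>0$. The equation under study is
\begin{equation}\label{maineq}
\p_tu=\dv_H\big(Df(\nabla_Hu)\big)\quad\text{in }Q:=\Omega\times(0,T),
\end{equation}
where $\nabla_Hu=(X_1u,\dots,X_{2n}u)$ is the horizontal gradient and
\[
f(\xi)=\frac1p\sum_{i=1}^n|\xi^{(i)}|^p,\qquad \xi^{(i)}:=(\xi_i,\xi_{i+n})\in\R^2 .
\]
Below, $B(x,r)$ is a Carnot--Carath\'eodory ball and $N=2n+2$.

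\begin{mainthm}
Let $2\le p\le4$. Every weak solution $u\in L^p((0,T),HW^{1,p}(\Omega))$ of \eqref{maineq} satisfies
\[
\nabla_Hu\in L^\infty_{\loc}(Q,\R^{2n}),\qquad Zu,\ \p_tu\in L^q_{\loc}(Q)\quad\text{for all }1\le q<\infty .
\]
There is $c=c(n)$ such that, whenever $B(x_0,2r)\times(t_0-2\tau,t_0)\Subset Q$, we have
\begin{equation}\label{mainest}
|\nabla_Hu|\le\max\left\{c\left(\frac1{r^{N+2}}\int_{t_0-2\tau}^{t_0}\int_{B(x_0,2r)}|\nabla_Hu|^p\,dxdt\right)^{\frac12},\ \Big(\frac{r^2}{\tau}\Big)^{\frac1{p-2}}\right\}
\end{equation}
almost everywhere in $B(x_0,r)\times(t_0-\tau,t_0)$. For $p=2$, the last entry stands for $0$ if $\tau\ge r^2$ and for $+\infty$ otherwise.
\end{mainthm}

With $\tau=\mu r^2$ and $Q_{\mu,r}=B(x_0,r)\times(t_0-\mu r^2,t_0)$, this gives the estimate of \cite{C}:
\begin{equation}\label{muform}
\|\nabla_Hu\|_{L^\infty(Q_{\mu,r})}\le c\,\mu^{\frac12}\max\left\{\left(\frac1{\mu r^{N+2}}\iint_{Q_{\mu,2r}}|\nabla_Hu|^p\,dxdt\right)^{\frac12},\ \mu^{\frac p{2(2-p)}}\right\}.
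\end{equation}
In \cite{C} the height of $Q_{\mu,r}$ is printed as $\mu r$, although the proof there uses $\mu r^2$. The choice $\tau=\mu r$ gives \eqref{muform} for the printed cylinders too, when $r\le1$. For those cylinders some bound on $r$ is necessary, as one sees by taking $u=x_1$, $\mu=\sqrt r$ and $r\to\infty$.

The Euclidean counterpart of the theorem is due to Bousquet, Brasco, Leone and Verde \cite{BBLV}. In $\Hn$, Zhong \cite{Z} proved the Lipschitz continuity of $p$-harmonic functions for all $1<p<\infty$, and Circelli, Citti and Clop \cite{CCC} treated the stationary orthotropic equation for $p\ge2$. The parabolic $p$-Laplacian was studied by Capogna, Citti and Garofalo \cite{CCG} in the non-degenerate case, and by Capogna, Citti and Zhong \cite{CCZ} in the degenerate case with $2\le p\le4$.

The only earlier proof of the Main Theorem that we know is the one in \cite{C}, which follows the scheme of \cite{CCZ}. It differentiates the equation along the fields $X_j$. These do not commute, so several families of error terms have to be estimated. The outcome is a Caccioppoli inequality containing $Zu$, which is then removed. A Moser iteration follows, based on a Sobolev inequality that is uniform along the Riemannian approximation of $\Hn$. The limit of the approximations is identified by compactness and comparison.

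\bigskip

We differentiate along the \emph{right-invariant} fields $Y_\ell$ instead. If $w$ solves a regularized equation, then $Y_\ell w$, $Zw$ and $\p_tw$ all solve the same linear equation, with no error terms. The usual Caccioppoli inequality for that linear equation is the only one we need. The price is that $Y_\ell w$ differs from $X_\ell w$ by up to $|x||Zw|$. Our main observation is that this difference is harmless if Moser's iteration is run on cylinders that \emph{shrink to the origin}. Indeed, where $|\nabla_Hw|\le1$, the $L^q$ norm of $Zw$ grows only polynomially in $q$. At the exponent $q$ we work in a cylinder of radius $q^{-8}$. There the two gradients are $O(1/q)$ apart in $L^q$, while the cut-off function costs only the $q$-th root of a fixed power of $q$. A doubling argument then removes the assumption $|\nabla_Hw|\le1$. Finally, a single energy identity shows that the approximations converge to $u$.

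Apart from elementary facts on $\Hn$, we use two outside results, both Euclidean: the Sobolev inequality, and the existence of smooth solutions to uniformly parabolic equations (Theorem \ref{classical}).

Several of the ideas have been used before. Right-invariant derivatives give global gradient bounds, through the maximum principle, in \cite{CCM}. Their agreement with the left-invariant ones at the origin is exploited for the heat semigroup in \cite{DM,BBBC}. A weighted vertical derivative is adjoined to the horizontal gradient in \cite{BG}. The integration by parts in Proposition \ref{integrability} comes from \cite{CCZ,C}, where it is carried out separately for $Zu$ and $\p_tu$. As in \cite{CCC,C}, we handle the orthotropic degeneracy by exchanging the order of two derivatives. The rescaling is DiBenedetto's intrinsic scaling \cite{DB}, the doubling argument is of the kind used in \cite{PQS}, and the growth condition on the regularized equations is of the type considered in \cite{Lb}.

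\bigskip

Section \ref{S:prelim} fixes the notation, and Section \ref{S:approx} introduces the regularized equation and its linearization. The Caccioppoli inequality is in Section \ref{S:cacc}, and the bounds for the vertical and time derivatives are in Section \ref{S:int}. Section \ref{S:lip}, the core of the paper, contains the gradient bound for smooth solutions. The Main Theorem is deduced in Section \ref{S:main}.

\section{Preliminaries}\label{S:prelim}

The letter $c$ denotes positive constants that depend only on $n$. We write $|x|$ for the Euclidean norm and $D$ for the Euclidean gradient in the space variables. Integrals are taken with respect to Lebesgue measure.

\subsection{The Heisenberg group}
The group $\Hn$ is $\R^{2n+1}$ with the product
\[
xy=\Big(x_1+y_1,\dots,x_{2n}+y_{2n},\ x_{2n+1}+y_{2n+1}+\frac12\sum_{i=1}^n(x_iy_{i+n}-x_{i+n}y_i)\Big).
\]
Left and right translations preserve Lebesgue measure. The vector fields
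\[
Z=\p_{x_{2n+1}},\qquad X_i=\p_{x_i}-\frac{x_{i+n}}2Z,\qquad X_{i+n}=\p_{x_{i+n}}+\frac{x_i}2Z\qquad(1\le i\le n)
\]
are left-invariant and divergence free. They satisfy $[X_i,X_{i+n}]=Z$, and all other pairs commute. We set $\dv_HF=\sum_{j=1}^{2n}X_jF_j$ and, for $\e>0$,
\[
\nabla_\e v=(\nabla_Hv,\e Zv),\qquad \dv_\e F=\sum_{j=1}^{2n}X_jF_j+\e ZF_{2n+1}.
\]
The Carnot--Carath\'eodory distance $d$ is left-invariant, and homogeneous of degree one under the dilations $\delta_rx=(rx_1,\dots,rx_{2n},r^2x_{2n+1})$. It induces the Euclidean topology, and its balls are bounded sets. By homogeneity, there is $c_1=c_1(n)$ such that
\begin{equation}\label{dist}
d(y,yx)=d(0,x)\le c_1|x|^{1/2}\qquad\text{if }|x|\le1 .
\end{equation}

The space $HW^{1,p}(\Omega)$ consists of the functions $v\in L^p(\Omega)$ with $\nabla_Hv\in L^p(\Omega,\R^{2n})$. A \emph{weak solution} of \eqref{maineq} is a function in $L^p((0,T),HW^{1,p}(\Omega))$ that satisfies the equation in the sense of distributions.

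\subsection{Right-invariant vector fields}
Let $\nabla_Y=(Y_1,\dots,Y_{2n})$, where
\[
Y_i=X_i+x_{i+n}Z,\qquad Y_{i+n}=X_{i+n}-x_iZ\qquad(1\le i\le n).
\]
From these formulas one checks that
\begin{equation}\label{commute}
[Y_\ell,X_j]=[Y_\ell,Z]=0\qquad\text{for all }1\le j,\ell\le2n,
\end{equation}
and that every smooth function $v$ satisfies, for $|x|\le1$,
\begin{equation}\label{compare}
|\nabla_Yv-\nabla_Hv|\le|x|\,|Zv|,\qquad |Dv|\le2\big(|\nabla_Yv|+|Zv|\big).
\end{equation}

\section{A class of approximating equations}\label{S:approx}

We have $Df(\xi)^{(i)}=|\xi^{(i)}|^{p-2}\xi^{(i)}$. We shall replace the power $s^{p-2}$ by a positive function $g(s)$ and add a small vertical diffusion.

Call a pair $(g,\e)$ \emph{admissible} if $\e>0$, the function $g:[0,\infty)\to(0,\infty)$ is a smooth function of $s^2$, and
\begin{equation}\label{adm}
0\le sg'(s)\le2g(s),\qquad \e^2\le g(0).
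\end{equation}
The first condition corresponds to $0\le p-2\le2$. It implies
\begin{equation}\label{doubling}
\theta^2g(s)\le g(\theta s)\le g(s)\qquad\text{for }0\le\theta\le1 .
\end{equation}
Given such a pair, we put $G(s)=s^2g(s)$ and consider the equation
\begin{equation}\label{approx}
\p_tw=\dv_H\big(A(\nabla_Hw)\big)+\e^2Z^2w,\qquad\text{where } A(\xi)^{(i)}=g(|\xi^{(i)}|)\,\xi^{(i)} .
\end{equation}
The matrix $DA(\xi)$ is symmetric and consists of $n$ blocks of size two. The $i$-th block has eigenvalues $g(s)$ and $g(s)+sg'(s)$, where $s=|\xi^{(i)}|$. Hence
\begin{equation}\label{structure}
\sum_{i=1}^ng(|\xi^{(i)}|)|\zeta^{(i)}|^2\le\langle DA(\xi)\zeta,\zeta\rangle\le3\sum_{i=1}^ng(|\xi^{(i)}|)|\zeta^{(i)}|^2 .
\end{equation}
The following consequence will be needed only in Section \ref{S:main}.

\begin{lemma}\label{monotone}
Let $c_0=1/(32n^2)$. Then $\langle A(\xi+\zeta)-A(\xi),\zeta\rangle\ge c_0\,G(|\zeta|)$ for all $\xi,\zeta\in\R^{2n}$.
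\end{lemma}

\begin{proof}
Choose $i$ with $|\zeta^{(i)}|^2\ge|\zeta|^2/n$. The set of those $\theta\in\R$ for which $|\xi^{(i)}+\theta\zeta^{(i)}|<|\zeta^{(i)}|/4$ has length at most $1/2$. By \eqref{structure} and \eqref{doubling}, the left-hand side is therefore at least
\[
|\zeta^{(i)}|^2\int_0^1g(|\xi^{(i)}+\theta\zeta^{(i)}|)\,d\theta\ge\frac{|\zeta|^2}{2n}\,g\Big(\frac{|\zeta|}{4\sqrt n}\Big)\ge c_0\,G(|\zeta|).\qedhere
\]
\end{proof}

The class of equations \eqref{approx} is stable under intrinsic rescaling. If $w$ is a solution, $M>0$ and $(\bar x,\bar t)\in\Hn\times\R$, then
\begin{equation}\label{rescale}
\tilde w(x,t)=\frac1M\,w\Big(\bar xx,\ \bar t+\frac t{g(M)}\Big)
\end{equation}
solves \eqref{approx} for the pair given by $\tilde g(s)=g(Ms)/g(M)$ and $\tilde\e^2=\e^2/g(M)$. This pair is admissible, and $\tilde g(1)=1$.

\begin{dfn}
Let $P=U\times(t_1,t_2]$, with $U\subset\Hn$ open. A \emph{normalized solution} in $P$ is a solution $w\in C^\infty(P)$ of \eqref{approx}, for an admissible pair with $g(1)=1$, such that $|\nabla_Hw|\le1$ in $P$. A \emph{cut-off function} for $P$ is a $C^1$ function $\eta:P\to[0,1]$ whose support is a compact subset of $P$. It need not vanish at $t=t_2$.
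\end{dfn}

To a normalized solution $w$ we attach a symmetric matrix and a norm on $\R^{2n+1}$:
\[
a=\begin{pmatrix}DA(\nabla_Hw)&0\\0&1\end{pmatrix},\qquad|\zeta|_a^2=\langle a\zeta,\zeta\rangle .
\]
By \eqref{adm} and \eqref{doubling} we have $\e\le1$, and $s^2\le g(s)\le1$ for $0\le s\le1$. Thus \eqref{structure} gives
\begin{equation}\label{ellipticity}
\sum_{i=1}^n|(\nabla_Hw)^{(i)}|^2|\zeta^{(i)}|^2+\zeta_{2n+1}^2\le|\zeta|_a^2\le3|\zeta|^2 .
\end{equation}

\begin{lemma}\label{linearization}
If $w$ is a normalized solution, then each of the functions $Y_1w,\dots,Y_{2n}w$, $Zw$, $\p_tw$ solves
\begin{equation}\label{linear}
\p_tv=\dv_\e(a\nabla_\e v).
\end{equation}
\end{lemma}

\begin{proof}
The operators $Y_\ell$, $Z$, $\p_t$ commute with $X_j$, $Z$, $\p_t$. Apply them to \eqref{approx} and use the chain rule.
\end{proof}

\section{A Caccioppoli-type inequality for the linearized equation}\label{S:cacc}

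For a vector-valued function $v=(v_1,\dots,v_m)$ we write $|\nabla_\e v|_a^2=\sum_\ell|\nabla_\e v_\ell|_a^2$.

\begin{lemma}\label{caccioppoli}
Let $w$ be a normalized solution in $P=U\times(t_1,t_2]$, and let $v_1,\dots,v_m$ be smooth solutions of \eqref{linear} in $P$. For every $q\ge4$ and every cut-off function $\eta$,
\[
\frac1q\sup_t\int_U\eta^2|v|^q+\iint_P\eta^2|v|^{q-2}|\nabla_\e v|_a^2\le c\iint_P\big(|\nabla_\e\eta|^2+\eta|\p_t\eta|\big)|v|^q .
\]
\end{lemma}

\begin{proof}
Multiply the equation for $v_\ell$ by $\eta^2|v|^{q-2}v_\ell$, sum over $\ell$ and integrate over $U$. With $b=\sum_\ell v_\ell\nabla_\e v_\ell$, the result is
\begin{multline*}
\frac1q\frac d{dt}\int_U\eta^2|v|^q+\int_U\eta^2|v|^{q-2}|\nabla_\e v|_a^2+(q-2)\int_U\eta^2|v|^{q-4}|b|_a^2\\
=\frac2q\int_U\eta\,\p_t\eta\,|v|^q-2\int_U\eta|v|^{q-2}\langle ab,\nabla_\e\eta\rangle .
\end{multline*}
Since $|b|_a\le|v||\nabla_\e v|_a$, Young's inequality and \eqref{ellipticity} bound the last term by
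\[
\frac12\int_U\eta^2|v|^{q-2}|\nabla_\e v|_a^2+6\int_U|\nabla_\e\eta|^2|v|^q .
\]
Absorb the first of these integrals, drop the term containing $|b|_a^2$, and integrate in time.
\end{proof}

\section{An integrability estimate for the vertical and time derivatives}\label{S:int}

Both $Zw$ and $\p_tw$ solve \eqref{linear}, and both are divergences. One argument therefore covers the two of them.

\begin{prop}\label{integrability}
Let $w$ be a normalized solution in $P$. Let $\eta$ be a cut-off function with support $S$, and put $K^2=\sup_P(|\nabla_\e\eta|^2+|\p_t\eta|)$. For every $q\ge4$,
\[
\|\eta Zw\|_{L^q(P)}\le cq^2K|S|^{1/q},\qquad\|\eta\,\p_tw\|_{L^q(P)}\le cq^2K\,\big\|1+|Zw|\big\|_{L^q(S)} .
\]
\end{prop}

\begin{proof}
Let $v$ be $Zw$ or $\p_tw$. In either case there are a smooth vector field $F$ and a function $h$ such that
\[
v=\dv_\e F,\qquad|\langle F,\zeta\rangle|\le h\,|\zeta|_a\quad\text{for all }\zeta\in\R^{2n+1}.
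\]
For $Zw=X_1(X_{1+n}w)-X_{1+n}(X_1w)$ we take $\langle F,\zeta\rangle=\zeta_1X_{1+n}w-\zeta_{1+n}X_1w$, and \eqref{ellipticity} allows $h=1$. For $\p_tw$ we take $F=(A(\nabla_Hw),\e Zw)$. Since $|A(\nabla_Hw)^{(i)}|\le|(\nabla_Hw)^{(i)}|$, \eqref{ellipticity} allows $h=\sqrt n+|Zw|$.

Put $J=\iint_P\eta^q|v|^q$ and $H=\|h\|_{L^q(S)}$. Integration by parts and H\"older's inequality give
\begin{align*}
J&=-\iint_P\big\langle F,\nabla_\e(\eta^q|v|^{q-2}v)\big\rangle
\le q\iint_Ph\,\eta^q|v|^{q-2}|\nabla_\e v|_a+q\iint_Ph\,\eta^{q-1}|v|^{q-1}|\nabla_\e\eta|_a\\
&\le qHJ^{\frac12-\frac1q}\left(\iint_P\eta^{q+2}|v|^{q-2}|\nabla_\e v|_a^2\right)^{\frac12}+cqKHJ^{1-\frac1q}.
\end{align*}
By Lemma \ref{caccioppoli}, applied with the cut-off function $\eta^{(q+2)/2}$, the integral in parentheses is at most $cq^2K^2J$. Hence $J\le cq^2KHJ^{1-1/q}$. As $J$ is finite, this proves both estimates.
\end{proof}

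\section{Uniform gradient bound for approximating solutions}\label{S:lip}

We use the Euclidean cylinders
\[
P_\rho=\{x:|x|<\rho\}\times(-\rho,0],\qquad0<\rho\le\tfrac12,
\]
which have measure at most one. Let $\kappa=1+\frac2{2n+1}$. Each $P_\rho$ has a cut-off function that equals $1$ on $P_{\rho/\kappa}$ and satisfies $|D\eta|+|\nabla_\e\eta|+|\p_t\eta|\le c/\rho$ for all $\e\le1$. We call it the \emph{standard} cut-off function.

If $\phi\in C^1(P_\rho)$ has compact support in $P_\rho$, then H\"older's inequality and the Sobolev inequality in $\R^{2n+1}$, applied at each time, give
\begin{equation}\label{sobolev}
\iint|\phi|^{2\kappa}\le c\left(\sup_t\int\phi^2\right)^{\kappa-1}\iint|D\phi|^2\le c\left(\sup_t\int\phi^2+\iint|D\phi|^2\right)^{\kappa}.
\end{equation}

\begin{prop}\label{pointwise}
There is $c_2=c_2(n)$ such that, for every $k\ge4$ and every normalized solution $w$ in $P_{k^{-4}}$,
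\[
|\nabla_Hw(0,0)|\le\|\nabla_Hw\|_{L^k(P_{k^{-4}})}+\frac{c_2}{\sqrt k}.
\]
\end{prop}

\begin{proof}
Write $\xi=\nabla_Hw$. For $q\ge k$, set
\[
m(q)=\|\xi\|_{L^q(P_{q^{-8}})}\le1,\qquad v=(\nabla_Yw,\ q^{-7}Zw).
\]
By Lemma \ref{linearization}, the components of $v$ solve \eqref{linear}.

\smallskip
\emph{Comparison of $\xi$ and $v$.} In $P_{q^{-8}}$ we have $|\nabla_Yw-\xi|\le q^{-8}|Zw|\le|v|/q$, by \eqref{compare}. Therefore
\begin{equation}\label{xiv}
|\xi|\le\Big(1+\frac1q\Big)|v|,\qquad|v|\le|\xi|+2q^{-7}|Zw| .
\end{equation}
The standard cut-off function of $P_{k^{-4}}$ equals $1$ on $P_{q^{-8}}$, so Proposition \ref{integrability} gives $\|Zw\|_{L^q(P_{q^{-8}})}\le cq^2k^4\le cq^6$. Hence
\begin{equation}\label{vnorm}
\|v\|_{L^q(P_{q^{-8}})}\le m(q)+\frac cq .
\end{equation}
Next, \eqref{commute} shows that $X_jv=(\nabla_Y\xi_j,\ q^{-7}Z\xi_j)$. By \eqref{compare}, it follows that $|D\xi_j|\le4q^7|X_jv|$. Together with \eqref{ellipticity}, this yields
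\begin{equation}\label{exchange}
\sum_{j=1}^{2n}\xi_j^2|D\xi_j|^2\le16q^{14}\sum_{j=1}^{2n}\xi_j^2|X_jv|^2\le16q^{14}|\nabla_\e v|_a^2 .
\end{equation}

\smallskip
\emph{One step of the iteration.} Let $\psi=|\xi|^{(q+2)/2}$, a $C^1$ function. Since $|\xi|\le1$ and $(1+1/q)^q\le3$, \eqref{xiv} and \eqref{exchange} imply that, in $P_{q^{-8}}$,
\[
\psi^2\le3|v|^q,\qquad|D\psi|^2\le cq^2|\xi|^{q-2}\sum_{j=1}^{2n}\xi_j^2|D\xi_j|^2\le cq^{16}|v|^{q-2}|\nabla_\e v|_a^2 .
\]
Let $\eta$ be the standard cut-off function of $P_{q^{-8}}$. Lemma \ref{caccioppoli} then gives
\[
\sup_t\int(\eta\psi)^2+\iint|D(\eta\psi)|^2\le cq^{32}\iint_{P_{q^{-8}}}|v|^q .
\]
Put $\hat q=\kappa(q+2)$, and note that $\eta=1$ on $P_{\hat q^{-8}}$. From \eqref{sobolev} with $\phi=\eta\psi$, and from \eqref{vnorm}, we obtain
\[
m(\hat q)\le(cq^{32})^{\frac1{q+2}}\Big(m(q)+\frac cq\Big)^{\frac q{q+2}} .
\]
The first factor is at most $1+c(\log q)/q\le1+c/\sqrt q$. For the second we use Young's inequality in the form $s^{q/(q+2)}\le s+2/q$, valid for $s\ge0$. As $m(q)\le1$, we arrive at
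\begin{equation}\label{step}
m(\hat q)\le m(q)+\frac c{\sqrt q}.
\end{equation}

\smallskip
\emph{Conclusion.} Let $q_0=k$ and $q_{j+1}=\kappa(q_j+2)$, so that $q_j\ge\kappa^jk$. Summing \eqref{step} gives
\[
m(q_j)\le m(k)+\frac{c}{\sqrt k}\le\|\xi\|_{L^k(P_{k^{-4}})}+\frac c{\sqrt k}\qquad\text{for all }j.
\]
Finally, $m(q)\to|\xi(0,0)|$ as $q\to\infty$, because $\xi$ is continuous and $|P_{q^{-8}}|^{1/q}\to1$.
\end{proof}

We now remove the normalization. If the gradient is too large at one point, the proposition forces it to be twice as large at a nearby point. For a smooth function this cannot go on forever.

\begin{thrm}\label{apriori}
Let $(g,\e)$ be admissible, let $w$ be a smooth solution of \eqref{approx} in $B(0,2)\times(-2\tau,0)$, and let $\Lambda>0$ satisfy $2\tau g(\Lambda)\ge1$. Then
\[
\sup_{B(0,1)\times(-\tau,0)}|\nabla_Hw|\le\max\{c\sqrt E,\Lambda\},\qquad\text{where }E=\int_{-2\tau}^0\int_{B(0,2)}G(|\nabla_Hw|).
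\]
\end{thrm}

\begin{proof}
Fix an integer $k_0=k_0(n)\ge4$ such that
\[
\frac{c_2}{\sqrt{k_0}}\le\frac14,\qquad(c_1+2)\sum_{k\ge k_0}k^{-2}\le\frac12 .
\]
Suppose that the estimate with $c=2^{k_0}$ fails at a point $(y_{k_0},t_{k_0})\in B(0,1)\times(-\tau,0)$. We construct points $(y_k,t_k)$, for $k\ge k_0$, such that the numbers $M_k=2|\nabla_Hw(y_k,t_k)|$ satisfy
\begin{equation}\label{chain}
M_{k+1}>2M_k,\qquad d(y_k,y_{k+1})\le c_1k^{-2},\qquad0\le t_k-t_{k+1}\le2\tau k^{-4}.
\end{equation}
All these points lie in the compact set $\mathcal K=\overline{B(0,3/2)}\times[-3\tau/2,t_{k_0}]$, on which $\nabla_Hw$ is bounded. Since $M_k\to\infty$, this will be a contradiction.

Assume that the points have been constructed up to the index $k$. Then $M_k>2^k\sqrt E$ and $M_k>\Lambda$. In particular $1/g(M_k)\le2\tau$. By \eqref{dist}, \eqref{chain} and the choice of $k_0$, the map
\[
\Phi(x,t)=\Big(y_kx,\ t_k+\frac t{g(M_k)}\Big)
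\]
sends $P_{k^{-4}}$ into $\mathcal K$. The function $\tilde w=M_k^{-1}\,w\circ\Phi$ is of the form \eqref{rescale}, and $|\nabla_H\tilde w(0,0)|=1/2$.

If we had $|\nabla_H\tilde w|\le1$ throughout $P_{k^{-4}}$, then $\tilde w$ would be normalized, and Proposition \ref{pointwise} would give $\|\nabla_H\tilde w\|_{L^k(P_{k^{-4}})}\ge1/4$. For $0\le s\le1$, \eqref{doubling} shows that $s^k\le s^4\le G(M_ks)/G(M_k)$. Changing variables by $\Phi$, we would get
\[
4^{-k}\le\iint_{P_{k^{-4}}}|\nabla_H\tilde w|^k\le\frac{g(M_k)}{G(M_k)}\,E=\frac E{M_k^2}<4^{-k},
\]
which is absurd. So $|\nabla_H\tilde w|>1$ at some point of $P_{k^{-4}}$. We let $(y_{k+1},t_{k+1})$ be the image of that point under $\Phi$, and \eqref{chain} holds.
\end{proof}

\section{Local Lipschitz regularity for weak solutions}\label{S:main}

To produce smooth solutions of \eqref{approx}, we use the following classical result on uniformly parabolic equations in Euclidean space. Existence follows from the theory of monotone operators \cite[Chapter III]{Sh}. Interior smoothness follows from the De Giorgi--Nash--Moser and Schauder estimates \cite[Chapters III--V]{LSU}. We use it only qualitatively.

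\begin{thrm}\label{classical}
Let $U\subset\R^m$ be bounded and open, let $I=(t_1,t_2)$ be a bounded interval, and let $\varphi$ be smooth near $\overline U\times\overline I$. Let $\mathcal A:\R^m\times\R^m\to\R^m$ be smooth. Assume that, for $(x,\zeta)\in U\times\R^m$, the matrix $D_\zeta\mathcal A$ is symmetric, bounded and uniformly positive definite, and that $|\mathcal A|+|D_x\mathcal A|\le C|\zeta|$ for some $C$. Then the equation $\p_tw=\dv\mathcal A(x,Dw)$ has a solution $w\in C^\infty(U\times I)$ such that
\[
w-\varphi\in L^2(I,W^{1,2}_0(U))\cap C(\overline I,L^2(U)),\qquad\p_tw\in L^2(I,W^{-1,2}(U)),
\]
and $w(\cdot,t_1)=\varphi(\cdot,t_1)$.
\end{thrm}

\subsection{Proof of the Main Theorem}
Replacing $u$ by $r^{-1}u(x_0\,\delta_rx,\ t_0+r^2t)$ and $\tau$ by $\tau/r^2$, we may assume that $(x_0,t_0)=(0,0)$ and $r=1$. Put $U=B(0,2)$, $I=(-2\tau,0)$ and $p'=p/(p-1)$. In Steps 1--4, double integrals are over $U\times I$.

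\subsubsection*{Step 1: Mollification of $u$}
Let $\rho_\sigma$ be a standard mollifier on $\R^{2n+1}\times\R$. For a locally integrable function $v$, set
\[
v_\sigma(x,t)=\int\rho_\sigma(y,s)\,v(yx,t+s)\,dyds .
\]
For small $\sigma$, this function is smooth near $\overline U\times\overline I$. By left invariance, the operation commutes with $X_j$ and with $\p_t$. Thus
\begin{equation}\label{mollified}
\p_tu_\sigma=\dv_HF_\sigma,\qquad\text{where }F=Df(\nabla_Hu).
\end{equation}
As $\sigma\to0$, we have $u_\sigma\to u$ and $\nabla_Hu_\sigma\to\nabla_Hu$ in $L^p(U\times I)$. Both $F_\sigma$ and $Df(\nabla_Hu_\sigma)$ tend to $F$ in $L^{p'}(U\times I)$, so that
\[
\omega(\sigma):=\iint|F_\sigma-Df(\nabla_Hu_\sigma)|^{p'}\longrightarrow0 .
\]

\subsubsection*{Step 2: The approximating solutions}
For $0<\e<1$, let
\[
g_\e(s)=\Big(\frac{\e^2+s^2}{1+\e^2s^2}\Big)^{\frac{p-2}2},
\]
and let $A_\e$, $G_\e$ be the corresponding functions of Section \ref{S:approx}. We have $0\le sg_\e'\le(p-2)g_\e$ and $\e^{p-2}\le g_\e\le\e^{2-p}$. Since $2\le p\le4$, the pair $(g_\e,\e)$ is admissible. Moreover, $g_\e(s)\to s^{p-2}$ locally uniformly as $\e\to0$, and
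\begin{equation}\label{lower}
g_\e(s)\ge\tfrac12s^{p-2}\qquad\text{for }0\le s\le1/\e .
\end{equation}

Write $\nabla_\e=\Sigma(x)D$, where the matrix $\Sigma(x)$ is smooth and invertible. In Euclidean terms, \eqref{approx} reads $\p_tw=\dv\mathcal A(x,Dw)$, with
\[
\mathcal A(x,\zeta)=\Sigma(x)^T\hat A\big(\Sigma(x)\zeta\big),\qquad\hat A(\xi,\xi_{2n+1})=(A_\e(\xi),\xi_{2n+1}).
\]
By \eqref{structure} and the bounds on $g_\e$, Theorem \ref{classical} applies. Let $w=w_{\sigma,\e}$ be the solution with data $\varphi=u_\sigma$.

\subsubsection*{Step 3: Convergence and energy bound}
Put $\zeta=\nabla_H(w-u_\sigma)$ and $R=F_\sigma-A_\e(\nabla_Hu_\sigma)$. Subtracting \eqref{mollified} from \eqref{approx} gives
\[
\p_t(w-u_\sigma)=\dv_H\big(A_\e(\nabla_Hw)-A_\e(\nabla_Hu_\sigma)-R\big)+\e^2Z^2w .
\]
We test this equation with $w-u_\sigma$. By Lemma \ref{monotone} and the inequality $Zw\,Z(w-u_\sigma)\ge-|Zu_\sigma|^2$, for every $t\in\overline I$ we get
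\begin{equation}\label{energy}
\frac12\int_U|w-u_\sigma|^2(\cdot,t)+\int_{-2\tau}^t\int_U\big(c_0G_\e(|\zeta|)-|R||\zeta|\big)\le\e^2\iint|Zu_\sigma|^2 .
\end{equation}

Fix $\sigma$. As $\e\to0$, $R$ converges uniformly to the bounded function $F_\sigma-Df(\nabla_Hu_\sigma)$. So for small $\e$, the quantity $s_0=(4|R|/c_0)^{1/(p-1)}$ is at most $1/\e$ everywhere. Where $|\zeta|\ge s_0$, \eqref{lower} gives $|\zeta|g_\e(|\zeta|)\ge s_0g_\e(s_0)\ge2|R|/c_0$. Elsewhere, $|R||\zeta|\le|R|s_0$. In both cases
\[
|R||\zeta|\le\frac{c_0}2G_\e(|\zeta|)+c|R|^{p'} .
\]
Inserting this in \eqref{energy}, we find
\[
\limsup_{\e\to0}\left(\sup_{t\in I}\int_U|w-u_\sigma|^2+\iint G_\e(|\zeta|)\right)\le c\,\omega(\sigma).
\]
By \eqref{doubling}, $G_\e(|\nabla_Hw|)\le16\,G_\e(|\zeta|)+16\,G_\e(|\nabla_Hu_\sigma|)$, and $G_\e(|\nabla_Hu_\sigma|)\to|\nabla_Hu_\sigma|^p$ uniformly as $\e\to0$. We can therefore choose $\sigma_j\to0$, and then $\e_j\to0$, so that the functions $w_j=w_{\sigma_j,\e_j}$ satisfy
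\begin{equation}\label{convergence}
w_j\to u\ \text{ in }L^2(U\times I),\qquad\limsup_{j\to\infty}\iint G_{\e_j}(|\nabla_Hw_j|)\le16\iint|\nabla_Hu|^p .
\end{equation}

\subsubsection*{Step 4: The bound for $\nabla_Hu$}
If $p>2$, let $\Lambda=\tau^{-1/(p-2)}$. If $p=2$, we may assume $\tau\ge1$, and we let $\Lambda>0$ be arbitrary. In both cases $\tau g_{\e_j}(\Lambda)\to\tau\Lambda^{p-2}\ge1$, so Theorem \ref{apriori} applies to $w_j$ for large $j$. Writing $Q'=B(0,1)\times(-\tau,0)$ and using \eqref{convergence}, we obtain
\begin{equation}\label{uniform}
\limsup_{j\to\infty}\ \sup_{Q'}|\nabla_Hw_j|\le\max\left\{c\left(\iint|\nabla_Hu|^p\right)^{\frac12},\Lambda\right\}.
\end{equation}
Since $\nabla_Hw_j\to\nabla_Hu$ in the sense of distributions, the same bound holds for $\|\nabla_Hu\|_{L^\infty(Q')}$. This proves \eqref{mainest}.

Every point of $Q$ lies in a cylinder $B(x_0,r)\times(t_0-r^2,t_0)$ to which \eqref{mainest} applies with $\tau=r^2$. Hence $\nabla_Hu\in L^\infty_{\loc}(Q,\R^{2n})$.

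\subsubsection*{Step 5: The bounds for $Zu$ and $\p_tu$}
Take $\tau=1$ and $q\ge4$. By \eqref{uniform}, there is $M>0$ such that $|\nabla_Hw_j|\le M$ in $Q'$ for all large $j$. With this $M$, the rescaling \eqref{rescale} turns the $w_j$ into normalized solutions. It multiplies time by the factors $g_{\e_j}(M)$, which converge to $M^{p-2}>0$. The first estimate of Proposition \ref{integrability} therefore bounds $Zw_j$ in $L^q_{\loc}(Q')$, uniformly in $j$. The second then does the same for $\p_tw_j$.

Since $w_j\to u$ in $L^2(Q')$, the distributional derivatives $Zu$ and $\p_tu$ belong to $L^q_{\loc}(Q')$. By the covering used in Step 4, they belong to $L^q_{\loc}(Q)$ for every $q\ge4$, and hence for every $1\le q<\infty$. \qed

\end{document}
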